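\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\DD}{\mathrm{D}}
\DeclareMathOperator{\cl}{cl}

\title[Small-time asymptotics by pathwise comparison]{Small-time asymptotics for noise propagating diffusions by pathwise comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

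\begin{document}

\begin{abstract}
A short proof is given of the small-time limit theorems of F\"oldes and Herzog for diffusions with polynomial drift and degenerate, additive noise. The diffusion is compared with an explicitly integrable system driven by the same Brownian motion, and one induction shows that their difference is negligible in every coordinate. The functional law of the iterated logarithm, the limit in distribution and the criterion for regular boundary points then follow from the corresponding facts about Brownian motion. Large deviations for diffusions, localization and Gr\"onwall's inequality are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior as $t\to0^+$ of the solution of the stochastic differential equation on $\RR^n$
\begin{equation}\label{eqn:SDE}
\begin{cases}
dx_t=P(x_t)\,dt+\sigma\,dB_t\\
x_0=0.
\end{cases}
\end{equation}
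Here $B_t$ is a standard Brownian motion in $\RR^n$, the components of $P$ are polynomials, and $\sigma=\operatorname{diag}(\sigma^1,\ldots,\sigma^n)$ is constant with $\sigma^j\geq0$. A coordinate with $\sigma^j=0$ feels the noise only through the drift, and it moves on a scale smaller than $\sqrt t$.

One reason to find these scales comes from boundary value problems. For an open set $\OO\subset\RR^n$ with $0\in\partial\OO$, put
\[
\xi=\inf\{t>0\,:\,x_t\in\OO\}.
\]
The origin is \emph{regular} for $(x_t,\OO)$ when $\xi=0$ almost surely. For degenerate noise, regularity was studied by Lachal~\cite{Lac} for the iterated primitives of Brownian motion, and by Kogoj~\cite{Kog} for hypoelliptic evolution operators. Recently, Ramil and Rousset~\cite{RR} classified the boundary points of smooth domains for kinetic diffusions.

F\"oldes and Herzog~\cite{FH} introduced an algorithm that assigns a scale to each coordinate of~\eqref{eqn:SDE}, and they called the equation \emph{noise propagating} when the algorithm reaches every coordinate. Under this hypothesis they identified the rescaled equations \cite[Theorems 4.4 and 5.3]{FH} and proved a functional law of the iterated logarithm (LIL) \cite[Theorem 4.7]{FH}, a limit in distribution \cite[Corollary 5.4]{FH} and a criterion for regularity \cite[Theorem 8.1]{FH}. Their LIL is deduced from a general theorem of Carfagnini, F\"oldes and Herzog~\cite{CFH}. That theorem, which extends work of Baldi~\cite{Bal} and Caramellino~\cite{Car} and also allows multiplicative noise, rests on large deviations for possibly explosive diffusions and on control of the rescaled solutions between geometric times. The limit in distribution is proved in~\cite{FH} by a separate argument, using stopping times and Gr\"onwall's inequality.

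We prove all of these results, with no added hypothesis, from one estimate. Keeping only the dominant monomials of $P$ gives a triangular system, whose solution $y$ is a continuous function of $B$ and transforms exactly under the rescaling. If $x-y$ is negligible up to an error $O(t^k)$, then one integration shows that it is negligible up to an error $O(t^{k+1})$. After finitely many steps the error is below every scale in the problem. The same induction serves both rescalings, and it leaves only questions about Brownian motion.

The algorithm and the limit theorems are due to F\"oldes and Herzog; the contribution here is the proof. Its ingredients have a history as well. Passing to a weighted homogeneous model is the idea of nilpotent approximation; see~\cite{RS}, and~\cite{Pao} for operators with drift. Gaining one order per integration is the mechanism of Picard iteration and of stochastic Taylor expansions~\cite{BA}. Such expansions were applied to regular points in~\cite{Tar} and, in almost sure form, in~\cite{RR}. Carrying Strassen's law through a continuous map is familiar from rough path theory~\cite{LQZ}. Finally, the monotonicity used in Lemma~\ref{lem:gap} is the one behind Dijkstra's algorithm and its generalization by Knuth~\cite{Knu}.

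Notation is fixed in Section~\ref{sec:not}, and the scalings are constructed in Section~\ref{sec:scal}. The comparison between $x$ and $y$ is proved in Section~\ref{sec:comp}. We deduce the LIL in Section~\ref{sec:LIL}, where the classical Brownian case is also proved so that nothing is left to a citation. Section~\ref{sec:law} treats the limit in distribution and regular points. The methods of \cite[Sections 6 and 7]{FH} for solving the limiting control problems play no part in these theorems and are not revisited.

\section{Notation and conventions}\label{sec:not}

Coordinates are written as superscripts and indexed by $I=\{1,\ldots,n\}$. For a multi-index $\alpha$, we write $x^\alpha=\prod_i(x^i)^{\alpha_i}$. The space $\C=C([0,1];\RR^n)$ carries the supremum norm $\|\cdot\|$, and $\|u\|_\epsilon=\sup_{0\leq t\leq\epsilon}|u_t|$. Let $\HH$ consist of the absolutely continuous $h\in\C$ with $h_0=0$ and
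\[
\Lambda(h):=\frac12\int_0^1|\dot h_s|^2\,ds<\infty .
\]
The set $\HH_1=\{h\in\HH:\Lambda(h)\leq1\}$ is compact in $\C$, and its elements satisfy $|h_t|\leq\sqrt{2t}$.

Since the noise is additive, \eqref{eqn:SDE} can be solved path by path up to an explosion time $\tau_\infty>0$. For $t\geq\tau_\infty$ we set $x_t=\Delta$, the point at infinity. Then $t\mapsto x_t$ is continuous with values in the sphere $\RR^n\cup\{\Delta\}$. Let $\E$ be the space of continuous paths $[0,1]\to\RR^n\cup\{\Delta\}$ that remain at $\Delta$ once they reach it. For $f,g\in\E$, put $d(f,g)=\|f-g\|$ if both paths lie in $\C$, and $d(f,g)=\infty$ otherwise.

We give $\E$ the uniform metric induced by the chordal metric of the sphere; this metric is at most $2d$. Convergence in it implies the convergence used in~\cite{CFH}, which is locally uniform convergence before the explosion time of the limit. Our compactness and convergence statements therefore hold in that sense too.

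\section{Scalings and the principal drift}\label{sec:scal}

Following~\cite{FH}, a scale is recorded by a pair $c=(c^1,c^2)\in\RR^2$, through
\[
\epsilon^c:=\epsilon^{c^1}(\log\log\epsilon^{-1})^{c^2},\qquad 0<\epsilon<e^{-1}.
\]
Write $c\prec\tilde c$ if $c^1<\tilde c^1$, or if $c^1=\tilde c^1$ and $c^2>\tilde c^2$. This total order is chosen so that
\begin{equation}\label{eqn:order}
c\prec\tilde c\quad\Longrightarrow\quad\epsilon^{\tilde c}/\epsilon^{c}\to0\ \text{ as }\epsilon\to0^+.
\end{equation}
We treat the two rescalings together by fixing the scale of the noise to be either
\[
\kappa=(\tfrac12,\tfrac12)\quad\text{(the LIL case)}\qquad\text{or}\qquad\kappa=(\tfrac12,0)\quad\text{(the distributional case)}.
\]

\subsection{Construction of the scalings}
We recall the algorithm of \cite[Sections 4.1 and 5.1]{FH}. Write
\[
P^j(x)=\sum_{\alpha\in M_j}p_{j,\alpha}\,x^\alpha,\qquad p_{j,\alpha}\neq0.
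\]
The algorithm produces disjoint sets $I_0,I_1,\ldots\subset I$ and, for each $j$ in one of them, a scaling $w_j$ and a set $M_j^*\subset M_j$ of \emph{principal} exponents. It starts from $I_0=\{j:\sigma^j>0\}$, with $w_j=\kappa$ and $M_j^*=\emptyset$ for $j\in I_0$.

Suppose that scalings have been assigned on $J_\ell=I_0\cup\cdots\cup I_\ell$. Call $x^\alpha$ \emph{available at step $\ell$} if it involves only variables with indices in $J_\ell$. Its \emph{weight} is then $\alpha\cdot w=\sum_i\alpha_iw_i$. In particular, constants are always available and have weight $(0,0)$. If no $P^j$ with $j\notin J_\ell$ has an available monomial, the algorithm stops. Otherwise, let $m_{\ell+1}$ be the least first coordinate of the weight of such a monomial, and let $I_{\ell+1}$ be the set of $j\notin J_\ell$ for which this least value is attained in $P^j$. For $j\in I_{\ell+1}$, set
\begin{equation}\label{eqn:w}
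w_j=(1,0)+\min\{\alpha\cdot w\,:\,\alpha\in M_j,\ x^\alpha\text{ is available at step }\ell\},
\end{equation}
and let $M_j^*$ be the set of minimizers. Thus $w_j^1=m_{\ell+1}+1$.

\begin{definition}
Equation~\eqref{eqn:SDE} is \emph{noise propagating} if $J_\ell=I$ for some $\ell$. Its \emph{principal drift} is then the vector field $Q$ with components $Q^j(x)=\sum_{\alpha\in M_j^*}p_{j,\alpha}x^\alpha$.
\end{definition}

The first coordinates $w_j^1$ and the sets $I_\ell$ are the same for both values of $\kappa$, so noise propagation does not depend on this choice. In the notation of~\cite{FH}, the pair $(w_j,Q)$ is $(\mathfrak a_j,P_\LL)$ in the LIL case and $(\mathfrak b_j,P_\DD)$ in the distributional case.

\begin{example}
Let $\sigma=\operatorname{diag}(1,0,0)$ and $P(x)=(0,\,x^1+x^3,\,x^2+(x^1)^3)$. Then $I_\ell=\{\ell+1\}$ for $\ell=0,1,2$, and $\mathfrak a_1=(\frac12,\frac12)$, $\mathfrak a_2=(\frac32,\frac12)$, $\mathfrak a_3=(\frac52,\frac32)$. Moreover,
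\[
P_\LL(x)=(0,\,x^1,\,(x^1)^3),\qquad P_\DD(x)=(0,\,x^1,\,x^2+(x^1)^3).
\]
Both principal drifts are triangular, although $P$ is not.
\end{example}

\subsection{The rescaled equation}
The algorithm compares only the monomials available at a given step. The next lemma shows that the others could not have competed.

\begin{lemma}\label{lem:gap}
Let~\eqref{eqn:SDE} be noise propagating, and let $j\in I$ and $\alpha\in M_j$. Then
\[
w_j=\alpha\cdot w+(1,0)\ \text{ if }\alpha\in M_j^*,\qquad\qquad w_j\prec\alpha\cdot w+(1,0)\ \text{ if }\alpha\notin M_j^*.
\]
\end{lemma}

\begin{proof}
The numbers $m_\ell$ are nondecreasing. Indeed, take a monomial that realizes $m_{\ell+2}$. Either it was available at step $\ell$, and so took part in the minimum defining $m_{\ell+1}$, or it contains a variable $x^i$ with $i\in I_{\ell+1}$, for which $w_i^1=m_{\ell+1}+1$. In both cases $m_{\ell+2}\geq m_{\ell+1}$.

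For $j\in I_0$, the lemma holds because $w_j^1=\frac12<1$. Let $j\in I_{\ell+1}$. If $x^\alpha$ is available at step $\ell$, the assertion is~\eqref{eqn:w}. If not, $x^\alpha$ contains some $x^i$ with $i\notin J_\ell$. By monotonicity $w_i^1\geq m_{\ell+1}+1=w_j^1$, so the first coordinate of $\alpha\cdot w+(1,0)$ exceeds $w_j^1$.
\end{proof}

For a path $u$ and $t\in[0,1]$, define
\[
(T_\epsilon u)^j_t=\frac{u^j_{\epsilon t}}{\epsilon^{w_j}},\qquad\qquad f_{\epsilon,t}=\frac{B_{\epsilon t}}{\epsilon^{\kappa}},
\]
where $(T_\epsilon u)_t=\Delta$ if $u_{\epsilon t}=\Delta$. For the two values of $\kappa$, the following statement is \cite[Theorems 4.4 and 5.3]{FH}.

\begin{corollary}\label{cor:eq}
Let~\eqref{eqn:SDE} be noise propagating. For $t<\tau_\infty/\epsilon$, the process $z=T_\epsilon x$ satisfies
\[
dz_t=[Q(z_t)+R_\epsilon(z_t)]\,dt+\sigma\,df_{\epsilon,t},
\]
where $R_\epsilon$ is a polynomial vector field that tends to zero locally uniformly as $\epsilon\to0^+$.
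\end{corollary}

\begin{proof}
The change of variables multiplies $p_{j,\alpha}$ by $\epsilon^{\alpha\cdot w+(1,0)-w_j}$. By Lemma~\ref{lem:gap} and~\eqref{eqn:order}, this factor equals $1$ for $\alpha\in M_j^*$ and tends to $0$ otherwise. The noise term has the stated form because $w_j=\kappa$ whenever $\sigma^j\neq0$.
\end{proof}

\section{Comparison with the principal system}\label{sec:comp}

Assume that~\eqref{eqn:SDE} is noise propagating. For $f\in\C$, consider the equation
\begin{equation}\label{eqn:Phi}
y_t=\int_0^tQ(y_s)\,ds+\sigma f_t,\qquad t\in[0,1].
\end{equation}
For $j\in I_0$ it reads $y^j=\sigma^jf^j$, and for $j\in I_{\ell+1}$ it gives $y^j$ as the integral of a polynomial in $(y^i)_{i\in J_\ell}$. Hence~\eqref{eqn:Phi} has a unique solution $y=\Phi(f)$ on all of $[0,1]$, obtained from $f$ by finitely many sums, products and integrations. In particular, \emph{$\Phi:\C\to\C$ is continuous and maps bounded sets to bounded sets}. We write $\Phi_\LL$ or $\Phi_\DD$ when the value of $\kappa$ matters.

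All terms of $Q$ are principal, so the change of variables in Corollary~\ref{cor:eq} leaves no remainder when applied to~\eqref{eqn:Phi}. Thus
\begin{equation}\label{eqn:self}
T_\epsilon\Phi(B)=\Phi(f_\epsilon).
\end{equation}
The rest of the paper rests on the following estimate.

\begin{theorem}\label{thm:comp}
Let~\eqref{eqn:SDE} be noise propagating. Then
\[
d\big(T_\epsilon x,\Phi(f_\epsilon)\big)\to0\qquad\text{as }\epsilon\to0^+,
\]
almost surely in the LIL case and in probability in the distributional case.
\end{theorem}

\begin{proof}
The symbols $O$ and $o$ refer to $\epsilon\to0^+$. They are meant almost surely in the LIL case and in probability in the distributional case; the rules for sums and products are the same in both senses. Since $\tau_\infty>0$, the event $\{\tau_\infty\leq\epsilon\}$ can be disregarded in either sense.

We have $\|f_\epsilon\|=O(1)$. In the LIL case this is Khinchin's law (see also Theorem~\ref{thm:Str}), and in the distributional case $f_\epsilon$ is a standard Brownian motion. Put $y=\Phi(B)$. As $\Phi$ preserves boundedness, \eqref{eqn:self} gives
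\begin{equation}\label{eqn:ysize}
\|y^i\|_\epsilon=O(\epsilon^{w_i}),\qquad i\in I.
\end{equation}
We claim that, for every integer $k\geq0$,
\begin{equation}\label{eqn:ind}
\|x^j-y^j\|_\epsilon\leq o(\epsilon^{w_j})+O(\epsilon^k),\qquad j\in I.
\end{equation}
For $k=0$ this holds because $x$ and $y$ are bounded near time zero. Assume it for some $k$. Substitute $x^i=y^i+(x^i-y^i)$ in a monomial and expand. Every term of $x^\alpha-y^\alpha$ contains at least one factor $x^i-y^i$, and all factors are $O(1)$. So~\eqref{eqn:ysize} and~\eqref{eqn:ind} give
\[
\|x^\alpha-y^\alpha\|_\epsilon\leq o(\epsilon^{\alpha\cdot w})+O(\epsilon^k),\qquad\qquad\|y^\alpha\|_\epsilon=O(\epsilon^{\alpha\cdot w}).
\]
The noise cancels when we subtract the equations for $x$ and $y$:
\[
x^j_t-y^j_t=\int_0^t\big[P^j(x_s)-P^j(y_s)\big]\,ds+\int_0^t(P^j-Q^j)(y_s)\,ds .
\]
Bounding each integral by $\epsilon$ times the supremum of its integrand, we obtain
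\[
\|x^j-y^j\|_\epsilon\leq O(\epsilon^{k+1})+\sum_{\alpha\in M_j}o\big(\epsilon^{\alpha\cdot w+(1,0)}\big)+\sum_{\alpha\in M_j\setminus M_j^*}O\big(\epsilon^{\alpha\cdot w+(1,0)}\big).
\]
Both sums are $o(\epsilon^{w_j})$ by Lemma~\ref{lem:gap} and~\eqref{eqn:order}. This proves~\eqref{eqn:ind} for $k+1$.

Taking $k>\max_jw_j^1$ yields $\|x^j-y^j\|_\epsilon=o(\epsilon^{w_j})$ for all $j$. By~\eqref{eqn:self}, this is the assertion.
\end{proof}

\begin{remark}
For $j\in I_0$, the bound~\eqref{eqn:ind} also follows directly from $x_t^j-y_t^j=\int_0^tP^j(x_s)\,ds$. Hence Theorem~\ref{thm:comp} and its consequences remain true if the components $P^j$, $j\in I_0$, are only locally Lipschitz. This covers Langevin dynamics with a $C^2$ potential.
\end{remark}

\section{The functional law of the iterated logarithm}\label{sec:LIL}

In this section $\kappa=(\frac12,\frac12)$, so that $f_{\epsilon,t}=B_{\epsilon t}/\sqrt{\epsilon\log\log\epsilon^{-1}}$. We write $x_\epsilon=T_\epsilon x$; that is, $x^j_{\epsilon,t}=x^j_{\epsilon t}/\epsilon^{\mathfrak a_j}$.

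\subsection{The limit set of the diffusion}
For $f\in\HH$, the path $\Phi_\LL(f)\in\HH$ solves the control problem $\dot y=P_\LL(y)+\sigma\dot f$, $y_0=0$. As in~\cite{FH}, let
\[
\lambda(g)=\inf\{\Lambda(f)\,:\,f\in\HH,\ \Phi_\LL(f)=g\},\qquad\II=\{g\in\HH\,:\,\lambda(g)\leq1\}.
\]
The path $\Phi_\LL(f)$ depends only on $(f^j)_{j\in I_0}$, and it determines these coordinates. A finite infimum is therefore attained, by setting the other coordinates of $f$ equal to zero. Hence $\II=\Phi_\LL(\HH_1)$.

\begin{theorem}[{\cite[Theorem 4.7]{FH}}]\label{thm:LIL}
Let~\eqref{eqn:SDE} be noise propagating, and fix any $\epsilon_*\in(0,e^{-1})$. With probability one, the following statements hold.
\begin{itemize}
\item[(i)] The family $\{x_\epsilon:0<\epsilon<\epsilon_*\}$ is relatively compact in $\E$.
\item[(ii)] $d(x_\epsilon,\II)\to0$ as $\epsilon\to0^+$.
\item[(iii)] For each $g\in\II$, there is a sequence $\epsilon_k\downarrow0$ with $d(x_{\epsilon_k},g)\to0$.
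\end{itemize}
\end{theorem}

Besides Theorem~\ref{thm:comp}, we need only Strassen's law for Brownian motion~\cite{Str}, in its small-time form~\cite{Gan}.

\begin{theorem}\label{thm:Str}
With probability one, $d(f_\epsilon,\HH_1)\to0$ as $\epsilon\to0^+$, and each $h\in\HH_1$ is the uniform limit of $f_{\epsilon_k}$ along some sequence $\epsilon_k\downarrow0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:LIL}]
Fix a sample point at which the conclusions of Theorems~\ref{thm:comp} and~\ref{thm:Str} hold. By Theorem~\ref{thm:comp} and the continuity of $\Phi_\LL$,
\[
\epsilon_k\to0\ \text{ and }\ \|f_{\epsilon_k}-h\|\to0\quad\Longrightarrow\quad d\big(x_{\epsilon_k},\Phi_\LL(h)\big)\to0.
\]
Every $h\in\HH_1$ arises in this way, which gives (iii). Since $\HH_1$ is compact, every sequence $\epsilon_k\to0$ has a subsequence along which $f_{\epsilon_k}$ converges to some $h\in\HH_1$. This gives (ii).

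For (i), take a sequence in $(0,\epsilon_*)$ and pass to a subsequence $\epsilon_k\to\epsilon\in[0,\epsilon_*]$. If $\epsilon=0$, we have just found a further subsequence along which $x_{\epsilon_k}$ converges. If $\epsilon>0$, then $x_{\epsilon_k}\to x_\epsilon$ in $\E$, because $(\epsilon,t)\mapsto x_{\epsilon,t}$ is a continuous map from $(0,e^{-1})\times[0,1]$ to the sphere.
\end{proof}

\subsection{The Brownian case}
The argument below is the classical one, and a reader who knows Strassen's law may skip it.

\begin{proof}[Proof of Theorem~\ref{thm:Str}]
Write $L=\log\log\epsilon^{-1}$, so that $f_\epsilon$ has the law of $B/\sqrt L$. Fix $\delta\in(0,1)$.

\emph{Step 1: approach to $\HH_1$.} Fix an integer $N\geq16n/\delta^2$, and let $\Pi$ denote linear interpolation at the times $i/N$. The variable $2\Lambda(\Pi B)$ has a chi-squared law, so $\EE\exp\big(\Lambda(\Pi B)/(1+\delta)\big)<\infty$. Markov's inequality and the Gaussian maximal inequality give, with $C$ independent of $\epsilon$,
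\begin{align*}
\PP\{\Lambda(\Pi f_\epsilon)>(1+\delta)^2\}&\leq Ce^{-(1+\delta)L},\\
\PP\{\|f_\epsilon-\Pi f_\epsilon\|>\delta\}&\leq N\,\PP\{\|B\|_{1/N}>\tfrac12\delta\sqrt L\}\leq2nNe^{-N\delta^2L/(8n)}\leq Ce^{-2L}.
\end{align*}
Outside these two events, $\Pi f_\epsilon/(1+\delta)$ lies in $\HH_1$ and is within $3\delta$ of $f_\epsilon$. For $\epsilon=e^{-k}$ we have $L=\log k$, so both bounds are summable in $k$. Since $\delta$ is arbitrary, the Borel--Cantelli lemma shows that $d(f_{e^{-k}},\HH_1)\to0$ almost surely.

If $\epsilon=\theta e^{-k}$ with $\theta\in[e^{-1},1]$, then $f_{\epsilon,t}=\gamma f_{e^{-k},\theta t}$ for some $0<\gamma\leq\theta^{-1/2}$. The linear map $h\mapsto(\gamma h_{\theta t})_{t\in[0,1]}$ sends $\HH_1$ into itself and has norm at most $\sqrt e$ on $\C$. Hence $d(f_\epsilon,\HH_1)\leq\sqrt e\,d(f_{e^{-k}},\HH_1)\to0$.

\emph{Step 2: recurrence.} The set of limit points is closed, and $\{\Lambda<1\}$ contains a countable dense subset of $\HH_1$. So it suffices to treat one $h$ with $\Lambda(h)<1$. Choose $p>1$ with $p\Lambda(h)\leq1$, and put
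\[
\epsilon_k=e^{-k^p},\qquad\theta_k=\epsilon_{k+1}/\epsilon_k\to0,\qquad g_k=f_{\epsilon_k}-h.
\]
Now $L=p\log k$. By the Cameron--Martin formula and the symmetry $B\mapsto-B$, for large $k$,
\[
\PP\{\|g_k\|<\delta\}=e^{-L\Lambda(h)}\,\EE\Big[\cosh\Big(\sqrt L\int_0^1\dot h\cdot dB\Big);\ \|B\|<\delta\sqrt L\Big]\geq\frac1{2k}.
\]
The event $A_k=\{\sup_{\theta_k\leq t\leq1}|g_{k,t}-g_{k,\theta_k}|<2\delta\}$ contains $\{\|g_k\|<\delta\}$ and depends only on the increments of $B$ over $[\epsilon_{k+1},\epsilon_k]$. The $A_k$ are thus independent, and almost surely infinitely many of them occur. On $A_k$,
\[
\|g_k\|\leq2\delta+\|g_k\|_{\theta_k}\leq2\delta+d(f_{\epsilon_k},\HH_1)+2\sqrt{2\theta_k}.
\]
By Step 1, $\liminf_k\|g_k\|\leq2\delta$ almost surely. Letting $\delta\downarrow0$ along a sequence finishes the proof.
\end{proof}

\section{The limit in law and regular points}\label{sec:law}

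We now take $\kappa=(\frac12,0)$, so that $f_\epsilon$ is a standard Brownian motion for every $\epsilon$. Let
\[
S_\epsilon(z)=\Big(\frac{z^1}{\epsilon^{\mathfrak b_1}},\ldots,\frac{z^n}{\epsilon^{\mathfrak b_n}}\Big),\qquad y_{\epsilon,t}=S_\epsilon(x_{\epsilon t})=(T_\epsilon x)_t .
\]

\begin{theorem}[{\cite[Corollary 5.4]{FH}}]\label{thm:law}
Let~\eqref{eqn:SDE} be noise propagating. The solution of
\[
dy_t=P_\DD(y_t)\,dt+\sigma\,dB_t,\qquad y_0=0,
\]
does not explode, and $y_\epsilon$ converges to $y$ in law on $\E$ as $\epsilon\to0^+$.
\end{theorem}

\begin{proof}
The successive integrations that solve~\eqref{eqn:Phi} can be carried out on any bounded time interval, so $y$ does not explode. On $[0,1]$ we have $y=\Phi_\DD(B)$, and $\Phi_\DD(f_\epsilon)$ has this same law for every $\epsilon$. By Theorem~\ref{thm:comp}, the distance from $y_\epsilon$ to $\Phi_\DD(f_\epsilon)$ tends to zero in probability. Slutsky's theorem gives the result.
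\end{proof}

Let $A_{\DD,t}(0)=\{\Phi_\DD(f)_t:f\in\HH\}$ be the set of points reached at time $t$ by the control system $\dot y=P_\DD(y)+\sigma\dot f$, $y_0=0$.

\begin{theorem}[Criterion for regularity]\label{thm:reg}
Let~\eqref{eqn:SDE} be noise propagating, and let $\OO$ be open with $0\in\partial\OO$. Suppose that an open set $\OO_*$ is contained in $S_\epsilon(\OO)$ for all small $\epsilon$ and meets $\cl(A_{\DD,t}(0))$ for some $t\in(0,1]$. Then the origin is regular for $(x_t,\OO)$.
\end{theorem}

\begin{proof}
Being open, $\OO_*$ meets $A_{\DD,t}(0)$ itself. Hence the open set $\{f\in\C:\Phi_\DD(f)_t\in\OO_*\}$ contains an element of $\HH$, and so has positive Wiener measure. For small $\epsilon$, the event $y_{\epsilon,t}\in\OO_*$ implies $x_{\epsilon t}\in\OO$. By Theorem~\ref{thm:law} and the portmanteau theorem,
\[
\PP\{\xi=0\}=\lim_{\epsilon\to0^+}\PP\{\xi\leq\epsilon t\}\geq\liminf_{\epsilon\to0^+}\PP\{y_{\epsilon,t}\in\OO_*\}\geq\PP\{y_t\in\OO_*\}>0.
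\]
The event $\{\xi=0\}$ lies in the germ $\sigma$-field of $B$, so it has probability one by Blumenthal's zero-one law.
\end{proof}

\begin{remark}
In \cite[Theorem 8.1]{FH}, the boundary of $\OO$ is locally a continuous graph, and $\OO_*\subset S_\epsilon(\OO\cap r_\epsilon)$ for certain rectangles $r_\epsilon$. That hypothesis implies the inclusion assumed here, so Theorem~\ref{thm:reg} contains their criterion. The last step of the proof is the same as theirs.
\end{remark}

\end{document}
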